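\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gap}{\mathbf{gap}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Glauber dynamics for RFIM via two replicas]{Glauber dynamics for random field Ising models on bounded degree graphs via two replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Han on the random field Ising model (RFIM). The theorem states that on any graph of bounded degree, if the random field is rarely small, then with high probability the Glauber dynamics has an inverse polynomial spectral gap and mixes in polynomial time. Our proof looks at the set where two independent copies of the model disagree. It needs no localization scheme and no bound on a correlation matrix. It covers the whole original range of parameters, gives a smaller exponent, and allows couplings of either sign.
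\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximal degree at most $\Delta$, and let $\beta>0$. Given couplings $\beta_{uv}\in[-\beta,\beta]$ and a random external field $h=(h_u)_{u\in V}$, we study the random probability measure
\begin{equation}\label{eq:model}
\mu(\sigma)\propto e^{H(\sigma)},\qquad
H(\sigma)=\sum_{uv\in E}\beta_{uv}\sigma_u\sigma_v+\sum_{u\in V}h_u\sigma_u,
\end{equation}
on $\Omega=\{-1,+1\}^V$. The ferromagnetic random field Ising model (RFIM) is the case where $\beta_{uv}=\beta$ on every edge and the $h_u$ are i.i.d.

On $\mathbb{Z}^d$, the effect of the field depends on the dimension. An arbitrarily weak Gaussian field destroys long range order when $d=2$ \cite{AW}, while order survives weak disorder at low temperature when $d\geq3$ \cite{BK}. A strong field forces correlations to decay on any graph of bounded degree. Helmuth, Lee, Perkins, Ravichandran and Wu \cite{HLPRW} turned this into a polynomial time sampling algorithm based on the tree of self-avoiding walks, and asked whether a Markov chain could do the same job.

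The natural candidate is the Glauber dynamics, which at each step picks a uniformly random vertex and redraws its spin from $\mu$ conditioned on all other spins. The obstacle is that even a strong random field is small on some connected sets of size of order $\log n$, and there the dynamics behaves as it does at low temperature. El Alaoui, Eldan, Gheissari and Piana \cite{EEGP} proved rapid mixing on $\mathbb{Z}^d$ by coarse graining. Han \cite[Theorem 1.2]{Han} then proved it on all graphs of bounded degree. His proof runs the edge-tilting localization scheme of \cite{CJMYZ}, an instance of the framework of \cite{CE}, and bounds a second order correlation matrix uniformly over all pinnings and tilts. To our knowledge it is the only earlier proof. The purpose of this paper is to give a direct one.

Write $\sigma^v$ for $\sigma$ with the spin at $v$ reversed, and put
\[
c_v(\sigma)=\frac{\mu(\sigma^v)}{\mu(\sigma)+\mu(\sigma^v)},\qquad
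\nabla_vf(\sigma)=f(\sigma^v)-f(\sigma).
\]
The transition matrix $P$ of the Glauber dynamics satisfies $P(\sigma,\sigma^v)=c_v(\sigma)/n$. Its Dirichlet form and spectral gap are
\begin{equation}\label{eq:dirichlet}
\cE(f,f)=\frac1{2n}\sum_{v\in V}\sum_{\sigma\in\Omega}\mu(\sigma)c_v(\sigma)\bigl(\nabla_vf(\sigma)\bigr)^2,
\qquad
\gap=\min_{f\text{ nonconstant}}\frac{\cE(f,f)}{\operatorname{Var}_\mu(f)}.
\end{equation}
Equivalently, $\gap$ is the smallest nonzero eigenvalue of $I-P$. We write $t_{\mathrm{mix}}(\epsilon)$ for the number of steps needed to come within total variation distance $\epsilon$ of $\mu$ from the worst initial state.

\subsection{Polynomial time mixing at large disorder}

The hypothesis below is that of \cite[Assumption 1.1]{Han}, except that we only require the absolute values of the fields to be independent.

\begin{assumption}\label{ass}
We have $\Delta\geq3$ and $0<p_0<1/(\Delta-1)$. The variables $(|h_u|)_{u\in V}$ are independent, and for some $K>0$,
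\[
\rho:=\frac{1}{1+e^{2K-2\beta\Delta}}<\frac{p_0}{4}
\qquad\text{and}\qquad
\PP_h(|h_u|\leq K)<\frac{p_0}{2}\quad\text{for all }u\in V.
\]
\end{assumption}

The exponent in the theorem involves the constant
\begin{equation}\label{eq:alpha}
\alpha_*=\frac12\log\frac{(\Delta-2)^{\Delta-2}}{p_0(\Delta-1)^{\Delta-1}(1-p_0)^{\Delta-2}}.
\end{equation}
It is positive, since it decreases strictly from $\infty$ to $0$ as $p_0$ goes from $0$ to $1/(\Delta-1)$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following holds with $\PP_h$-probability at least $1-O_{\beta,\Delta,p_0}(1/n)$. The Glauber dynamics for \eqref{eq:model} satisfies
\[
\gap\geq n^{-1-3\beta\Delta/\alpha_*},
\]
and for every $\epsilon\in(0,1)$, with $\|h\|_1=\sum_u|h_u|$,
\[
t_{\mathrm{mix}}(\epsilon)\leq n^{1+3\beta\Delta/\alpha_*}\bigl(\beta\Delta n+\|h\|_1+\log(1/\epsilon)\bigr).
\]
\end{theorem}

\begin{remark}
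The main theorem of \cite{Han}, Theorem 1.2 there, is this statement for the ferromagnetic RFIM with $16$ in place of $3$. It is therefore contained in Theorem \ref{thm:main}. Negative couplings lie outside the scope of the localization scheme used there \cite[Remark 1.3]{Han}. That paper also has results on the modified log-Sobolev inequality and on weak spatial mixing, which we do not treat.
\end{remark}

\subsection{Overview of the proof}

Let $f$ be an eigenfunction for the spectral gap, and let $\sigma,\tau$ be independent samples from $\mu$. The variance of $f$ is half the mean of $(f(\sigma)-f(\tau))^2$. We split this mean according to whether the set where $\sigma$ and $\tau$ disagree has a connected component with more than $m$ vertices, where $m$ is of order $\log n$.

If there is no such component, we reverse the components separately, one spin at a time. The external field cancels on the disagreement set, so this bounds the contribution by the Dirichlet form at a cost exponential only in $m$ (Lemma \ref{lem:small}).

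To handle the other pairs, we run the two copies in continuous time for a constant amount of time. From any initial pair, the disagreement set then lies inside a subcritical percolation, because an update at a vertex with a large field usually aligns the spin with the field. Since $f$ is an eigenfunction, this implies that the pairs with a large component carry only part of the variance, unless the gap is large already (Proposition \ref{prop:criterion}).

Several of these ideas come from earlier work. Exchanging a disagreement component between two independent copies goes back to van den Berg \cite{vdB}; see \cite{CMR} for two-replica methods for Ising models in a field. Chazottes, Redig and V\"ollering \cite{CRV} obtained Poincar\'e inequalities by telescoping along disagreement clusters. Closest to us is the paper of Galanis and \v{S}tefankovi\v{c} \cite{GS}, who combine component exchanges with single-site paths to prove weak Poincar\'e inequalities on random regular graphs. Lemma \ref{lem:small} is a version of their argument. In their inequality the exceptional pairs leave an error term proportional to $(\max f-\min f)^2$, and Proposition \ref{prop:criterion} is what lets us avoid such a term. The principle behind it, that states with large clusters cannot obstruct mixing if the chain leaves them quickly, appears as the shattering--escape dichotomy of Blanca, Gheissari, Park and Zhang \cite{BGPZ}, who implement it through local relative entropies. Here Jensen's inequality and reversibility suffice. Finally, a percolation of small fields and unlikely updates is also used in \cite{HLPRW,Han}, for couplings of Gibbs measures.

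\subsection{Notation and standard facts}

\subsubsection{Single-site probabilities}
Given the spins off $v$, the spin at $v$ equals $s\in\{-1,+1\}$ with probability
\begin{equation}\label{eq:site}
\frac1{1+e^{-2s(h_v+b)}},\qquad\text{where } b=\sum_{u:\,uv\in E}\beta_{uv}\sigma_u\in[-\beta\Delta,\beta\Delta].
\end{equation}
If $|h_v|>K$ and $s$ is opposite in sign to $h_v$, this is at most $\rho$. For any $h_v$ and $s$, changing the other spins changes \eqref{eq:site} by a factor of at most $e^{4\beta\Delta}$. Averaging over them gives, for every $\sigma$ and $v$,
\begin{equation}\label{eq:marginal}
\mu\{\tau:\tau_v=-\sigma_v\}\leq e^{4\beta\Delta}c_v(\sigma).
\end{equation}

\subsubsection{Mixing times}
The matrix $P$ is an average of orthogonal projections in $L^2(\mu)$, so its spectrum is nonnegative and $\gap\leq1$. The only result we quote is the usual bound on the mixing time of a reversible chain \cite[Theorem 12.4]{LP}, which for $P$ reads as follows.

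\begin{fact}\label{fact:mix}
With $\mu_{\min}=\min_\sigma\mu(\sigma)$, we have $t_{\mathrm{mix}}(\epsilon)\leq\bigl\lceil\gap^{-1}\log\frac1{\epsilon\mu_{\min}}\bigr\rceil$.
\end{fact}

\section{Two replicas and the spectral gap}

In this section the field $h$ is fixed and arbitrary. Fix an integer $m\geq1$, and call a set $D\subseteq V$ \emph{shattered} if every connected component of the induced graph $G[D]$ has at most $m$ vertices. Any subset of a shattered set is shattered. Define
\begin{gather*}
\pi=\mu\otimes\mu,\qquad \Lambda=m\,e^{2\beta\Delta(m+2)},\\
\cB=\bigl\{(\sigma,\tau)\in\Omega^2:\{v:\sigma_v\neq\tau_v\}\text{ is not shattered}\bigr\}.
\end{gather*}

\subsection{Pairs with small disagreement components}

\begin{lemma}\label{lem:small}
Let $f:\Omega\to\mathbb{R}$ and $F(\sigma,\tau)=f(\sigma)-f(\tau)$. Then
\[
\pi(F^2\one_{\cB^c})\leq 2n\Lambda\,\cE(f,f).
\]
\end{lemma}

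\begin{proof}
For $A\subseteq V$, let $\sigma^A$ be $\sigma$ with the spins in $A$ reversed, and let $T_Ag(\sigma)=g(\sigma^A)$. The pairs with disagreement set $D$ are the pairs $(\sigma,\sigma^D)$. Fix a shattered set $D$ and put
\[
w_D(\sigma)=\mu(\sigma)\mu(\sigma^D),\qquad \|g\|_D^2=\sum_\sigma w_D(\sigma)g(\sigma)^2.
\]
In $H(\sigma)+H(\sigma^D)$, the fields on $D$ cancel, and so do the edges with exactly one endpoint in $D$. Hence
\begin{equation}\label{eq:weight}
w_D(\sigma)=\exp\Bigl(2\sum_{uv\in E,\ u,v\in D}\beta_{uv}\sigma_u\sigma_v\Bigr)\times\bigl(\text{a function of }\sigma|_{V\setminus D}\bigr).
\end{equation}

Let $C_1,\dots,C_k$ be the components of $G[D]$. By \eqref{eq:weight}, reversing a component preserves $w_D$. So the $T_{C_i}$ are commuting isometric involutions of $L^2(w_D)$, and their product is $T_D$. They have a common orthonormal eigenbasis with eigenvalues $\pm1$. For any signs $s_1,\dots,s_k$ we have $(\prod_is_i-1)^2\leq\sum_i(s_i-1)^2$, and expanding $f$ in this basis gives
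\begin{equation}\label{eq:enflo}
\|T_Df-f\|_D^2\leq\sum_{i=1}^k\|T_{C_i}f-f\|_D^2.
\end{equation}
(This is Enflo's inequality for the discrete cube \cite{Enflo}.)

Now let $C=\{v_1,\dots,v_\ell\}$ be one of the components, so $\ell\leq m$, and let $A_j=\{v_1,\dots,v_{j-1}\}$. Reversing $A_j$ affects only those terms of the exponent in \eqref{eq:weight} that come from edges inside $C$. There are at most $\Delta m/2$ such edges, and each term changes by at most $4\beta$. Thus $\|T_{A_j}g\|_D^2\leq e^{2\beta\Delta m}\|g\|_D^2$ for every $g$. Since $T_Cf-f=\sum_{j=1}^\ell T_{A_j}\nabla_{v_j}f$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:path}
\|T_Cf-f\|_D^2\leq m\,e^{2\beta\Delta m}\sum_{v\in C}\|\nabla_vf\|_D^2.
\end{equation}

Combine \eqref{eq:enflo} with \eqref{eq:path}, sum over shattered $D$, and then extend the sum on the right to all $D\subseteq V$:
\[
\pi(F^2\one_{\cB^c})=\sum_{D\text{ shattered}}\|T_Df-f\|_D^2
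\leq m\,e^{2\beta\Delta m}\sum_{v\in V}\sum_{\sigma}\bigl(\nabla_vf(\sigma)\bigr)^2\sum_{D\ni v}w_D(\sigma).
\]
The innermost sum equals $\mu(\sigma)\,\mu\{\tau:\tau_v=-\sigma_v\}$, which is at most $e^{4\beta\Delta}\mu(\sigma)c_v(\sigma)$ by \eqref{eq:marginal}. The lemma now follows from \eqref{eq:dirichlet}.
\end{proof}

\subsection{Pairs with a large disagreement component}

The continuous time Glauber dynamics updates each vertex at rate one, so its generator is $n(P-I)$. Let $(X_t,Y_t)$ be two independent copies of it, and let $Q_t$ be the semigroup of the pair. Then $Q_t$ is self-adjoint in $L^2(\pi)$. Set
\[
\delta_t=\max_{\sigma,\tau}Q_t\one_\cB(\sigma,\tau)
=\max_{\sigma,\tau}\PP\bigl((X_t,Y_t)\in\cB\mid X_0=\sigma,\ Y_0=\tau\bigr).
\]

\begin{proposition}\label{prop:criterion}
For every $t\geq0$,
\[
n\cdot\gap\geq\frac{1-\delta_t}{\Lambda+2t}.
\]
\end{proposition}

\begin{proof}
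Let $\gamma=n\cdot\gap$. Choose $f$ with $n(I-P)f=\gamma f$, $\mu(f)=0$ and $\mu(f^2)=1$, and let $F(\sigma,\tau)=f(\sigma)-f(\tau)$. Then $\pi(F^2)=2$ and $n\cE(f,f)=\gamma$, so Lemma \ref{lem:small} gives
\[
\pi(F^2\one_\cB)\geq2(1-\Lambda\gamma).
\]
On the other hand $Q_tF=e^{-\gamma t}F$, so $e^{-2\gamma t}F^2\leq Q_t(F^2)$ by Jensen's inequality. As $Q_t$ is self-adjoint,
\[
e^{-2\gamma t}\,\pi(F^2\one_\cB)\leq\pi\bigl(\one_\cB\,Q_t(F^2)\bigr)=\pi\bigl(F^2\,Q_t\one_\cB\bigr)\leq2\delta_t.
\]
Together these give $\delta_t\geq e^{-2\gamma t}(1-\Lambda\gamma)\geq1-2t\gamma-\Lambda\gamma$.
\end{proof}

\section{The disagreement set with a random field}

From now on Assumption \ref{ass} is in force. It remains to bound $\delta_t$, for which we use the standard tail estimate for subcritical percolation.

\begin{lemma}\label{lem:perc}
Declare each vertex of $G$ open independently with probability at most $p_0$. Then the set of open vertices fails to be shattered with probability at most $ne^{-2\alpha_*m}$.
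\end{lemma}

\begin{proof}
By monotonicity we may take every probability equal to $p_0$. Explore the open cluster of a vertex $v$ by testing $v$, and then repeatedly testing an untested neighbor of an open vertex already found. If the cluster has more than $m$ vertices, then $v$ is open and $m$ further tests succeed. Up to the last of these $m$ successes, each further test is made at a neighbor of one of the first $m$ open vertices. The vertex $v$ has at most $\Delta$ neighbors, and each of the others contributes at most $\Delta-1$ new ones. So the $m$ successes occur within $N=(\Delta-1)m+1$ further tests.

The tests are independent trials with success probability $p_0$. For any $z\geq1$, the cluster of $v$ therefore has more than $m$ vertices with probability at most
\[
p_0\,\PP\bigl(\operatorname{Bin}(N,p_0)\geq m\bigr)\leq p_0\,z^{-m}(1-p_0+p_0z)^N.
\]
Take $z=\frac{1-p_0}{p_0(\Delta-2)}$, which exceeds $1$ because $p_0(\Delta-1)<1$. Then $1-p_0+p_0z=(1-p_0)\frac{\Delta-1}{\Delta-2}$, and by \eqref{eq:alpha} the bound equals
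\[
p_0(1-p_0)\frac{\Delta-1}{\Delta-2}\,e^{-2\alpha_*m}\leq e^{-2\alpha_*m}.
\]
A union bound over $v$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:explicit}
For every integer $m\geq1$, with $\PP_h$-probability at least $1-2ne^{-2\alpha_*m}$,
\[
\gap^{-1}\leq2n\Bigl(m\,e^{2\beta\Delta(m+2)}+2\log(8/p_0^2)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $t=\log(8/p_0^2)$, and let $s_v$ be the sign of $h_v$, with $s_v=1$ if $h_v=0$. We construct $X$ and $Y$ as follows. In each copy, every vertex has a rate one Poisson clock, and every ring carries a uniform mark $U\in[0,1]$. The clocks and marks are independent of each other and of $h$. When the clock at $v$ rings, the spin becomes $-s_v$ if $U$ is at most the conditional probability of $-s_v$ given the other spins of that copy. Otherwise it becomes $s_v$.

Call $v$ \emph{closed} if $|h_v|>K$ and, in both copies, the clock at $v$ rings during $[0,t]$ and its last ring in this interval has mark $U>\rho$. Call $v$ \emph{open} otherwise. By \eqref{eq:site}, a closed vertex has $X_t(v)=Y_t(v)=s_v$, whatever the initial states. The set $O$ of open vertices thus contains the disagreement set at time $t$. Since $O$ does not depend on the initial states,
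\[
\delta_t\leq\PP(O\text{ is not shattered}\mid h).
\]

Under the joint law of the field, clocks and marks, the vertices are closed independently. Each is closed with probability at least
\[
\Bigl(1-\frac{p_0}2\Bigr)\Bigl(1-\frac{p_0}4\Bigr)^2(1-e^{-t})^2
\geq\Bigl(1-\frac{p_0}2\Bigr)^2-2e^{-t}=1-p_0.
\]
Lemma \ref{lem:perc} gives $\EE_h[\delta_t]\leq ne^{-2\alpha_*m}$. By Markov's inequality, $\delta_t\leq1/2$ with probability at least $1-2ne^{-2\alpha_*m}$. On this event the claimed bound is Proposition \ref{prop:criterion}.
\end{proof}

The main theorem follows by choosing $m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq2$, apply Proposition \ref{prop:explicit} with $m=\lceil\alpha_*^{-1}\log n\rceil$. With probability at least $1-2/n$,
\[
\gap^{-1}\leq C\,n^{1+2\beta\Delta/\alpha_*}\log n,
\]
where $C$ depends only on $\beta,\Delta,p_0$. Next, $|H|\leq\beta\Delta n/2+\|h\|_1$, so $\log(1/\mu_{\min})\leq n\log2+\beta\Delta n+2\|h\|_1$. Fact \ref{fact:mix} then gives, with $C'=2+2/(\beta\Delta)$,
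\[
t_{\mathrm{mix}}(\epsilon)\leq C'\,\gap^{-1}\bigl(\beta\Delta n+\|h\|_1+\log(1/\epsilon)\bigr).
\]
Choose $n_0=n_0(\beta,\Delta,p_0)\geq2$ such that $CC'\log n\leq n^{\beta\Delta/\alpha_*}$ for all $n\geq n_0$. For these $n$, both bounds of the theorem hold with probability at least $1-2/n$. Hence for every $n$ they hold with probability at least $1-n_0/n$.
\end{proof}

\end{document}
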